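\documentclass[jmp]{revtex4-1}

\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remarknonum}{Remark}

\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\ip}[2]{\langle #1\,\vert\, #2\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HC}{\mathcal{H}_{\mathcal{C}}}
\newcommand{\HhC}{\mathcal{H}_{\hat{\mathcal{C}}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{How does a Quantum Cellular Automaton split into propagation and collision?\\ A short proof of the Shakeel--Love theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

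\begin{abstract}
A quantum lattice gas automaton (QLGA) is a quantum cellular automaton (QCA) whose time step is a propagation followed by a collision. Shakeel and Love characterized the QLGA among the QCA on finite, unbounded configurations by a condition on the algebra of one cell. Their proof rests on the representation theory of associative algebras. We give a short proof that uses no representation theory. Applying local operators to the quiescent state produces three families of vectors. Unitarity of the evolution shows that the families have the same inner products, and the resulting isometries are the splitting of the cell and the collision. The quiescent vector is a simple tensor by construction, and causality need not be assumed. The proof also turns the criterion into a count of dimensions.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Quantum cellular automata (QCA) go back to Feynman's proposal to simulate physics on an array of identical, locally interacting quantum systems~\cite{Feynman}. The easiest ones to write down are the partitioned automata of Watrous~\cite{Watrous} and the quantum lattice gas automata (QLGA) of Meyer~\cite{Meyer}. In these models each cell is divided into components. A time step sends every component to a prescribed neighbor, and then applies one and the same unitary inside each cell. One would like to recognize when an automaton that is presented in some other way has this form. For the classical version of the question see~\cite{TCM}.

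\subsection{Axiomatic QCA and the local condition}

Schumacher and Werner~\cite{SW} defined QCA by axioms on the evolution of observables. Arrighi, Nesme, and Werner~\cite{ANW} formulated the axioms on the Hilbert space of finite configurations. They obtained a two-layer block form in one dimension, after grouping cells, and showed that it can fail in higher dimensions.

Shakeel and Love~\cite{SL} then decided, in every dimension and for every neighborhood, which QCA are QLGA. Consider the operators on a cell that one time step carries entirely into a single neighboring cell. Their main result, Theorem III.16 of~\cite{SL}, says that the QCA is a QLGA exactly when products of these operators span the cell algebra. Meyer and Shakeel~\cite{MS} restated this criterion and used it to exhibit QCA without a particle description, and Shakeel returned to it in~\cite{Shakeel}.

\subsection{The algebraic proof and a direct one}

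The only earlier proof known to us is the original one, which is close in plan to the one-dimensional argument of~\cite{ANW}. Even when streamlined, that plan has four steps.
\begin{enumerate}[label=(\alph*)]
\item Commuting self-adjoint algebras that generate a matrix algebra are shown to be its tensor factors. This uses the structure theory of finite-dimensional algebras; see Lemma III.12 of~\cite{SL}, Theorems 1 and 2 of~\cite{ANW}, or Proposition 1 of~\cite{ZLL}.
\item The quiescent vector must be a simple tensor for these factors, since otherwise propagation is not defined.
\item An isomorphism of matrix algebras is implemented by a unitary, which becomes the collision.
\item The global evolution is recovered from its action on local operators, because these act irreducibly.
\end{enumerate}

We replace all four steps by one computation with vectors. The tensor factors are defined outright as subspaces of the cell, and the splitting and the collision are given by formulas. The only thing to check is that the formulas preserve inner products, and this follows from two special cases of a single identity, equation~\eqref{transport}. The proof relies on no outside result beyond the basic properties of Hilbert spaces and tensor products.

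Two of the ingredients are borrowed. Defining an isometry on the vectors that operators create from a distinguished vector is the device behind the uniqueness of the GNS representation~\cite{BR}. Its use with product states to obtain tensor factorizations is familiar from algebraic quantum field theory~\cite{Buchholz}. The observation that invariance of the quiescent state makes the quiescent vector separable is due, in one dimension, to~\cite{ANW}, where it is made after the algebraic factorization has been found. Our contribution is to see that this invariance produces the factorization itself, together with the collision and the formula for the evolution.

Section~\ref{bckg} fixes notation. Section~\ref{axmod} defines QCA and QLGA and proves the theorem. Section~\ref{ex} treats two examples, and Section~\ref{concl} concludes.

\section{The Hilbert space of finite configurations}\label{bckg}

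The lattice is $\Z^n$ with $n\geq 1$. Each cell carries a finite-dimensional Hilbert space $W$ with a distinguished unit vector $q$, the \emph{quiescent vector}. Fix an orthonormal basis of $W$ containing $q$.

\begin{defn}
A \emph{finite configuration} is a tensor $\bigotimes_{x\in\Z^n}c_x$ of basis vectors with $c_x=q$ for all but finitely many $x$. The Hilbert space $\HC$ has the set $\mathcal{C}$ of finite configurations as an orthonormal basis. The \emph{quiescent state} is $\Omega=\bigotimes_x q$.
\end{defn}

By multilinearity, any vectors $\xi_x\in W$ that equal $q$ for all but finitely many $x$ define a \emph{product vector} $\bigotimes_x\xi_x\in\HC$. The inner product of two product vectors is $\prod_x\ip{\xi_x}{\xi'_x}$. If a subset of $W$ spans $W$ and contains $q$, then the product vectors with entries in that subset span a dense subspace of $\HC$.

For $a\in\End(W)$, let $[a]_x$ be the operator that acts as $a$ on cell $x$ and as the identity elsewhere. These operators form the \emph{cell algebra} $\A_x$. For a finite set $K\subset\Z^n$, let $\A_K$ be the algebra generated by the $\A_x$ with $x\in K$. Two density operators have the same restriction to $K$, written $\rho|_K=\rho'|_K$, when $\tr(\rho A)=\tr(\rho' A)$ for all $A\in\A_K$. The \emph{translations} are the unitaries $\tau_z:\bigotimes_x\xi_x\mapsto\bigotimes_x\xi_{x+z}$, and $\tau_z[a]_x\tau_z^{-1}=[a]_{x-z}$.

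A \emph{neighborhood} is a finite set $\N\subset\Z^n$. We order $\N$ once and for all, and take every product over $\N$ in that order.

\section{Axiomatic QCA and QLGA}\label{axmod}

\begin{defn}
An operator $R$ on $\HC$ is the \emph{global evolution of a QCA with neighborhood $\N$} if it is
\begin{enumerate}[label=(\roman*)]
\item \textbf{unitary};
\item \textbf{translation invariant}: $R$ commutes with every $\tau_z$;
\item \textbf{causal}: $\rho|_{x+\N}=\rho'|_{x+\N}$ implies $(R\rho R^\dag)|_x=(R\rho'R^\dag)|_x$, for all density operators $\rho,\rho'$ and all $x$.
\end{enumerate}
\end{defn}

Put $\mathcal{D}_{z,x}=R^\dag\A_zR\cap\A_x$. The local condition of Shakeel and Love is
\begin{equation}\label{cond}
\A_x=\spn\Big(\prod_{y\in\N}\mathcal{D}_{x-y,x}\Big)\qquad\text{for all }x\in\Z^n .
\end{equation}
We first recall that the quiescent state is stationary. The argument is that of Lemmas III.4 and III.5 of~\cite{SL}.

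\begin{lemma}\label{vacuum}
If $R$ is unitary and translation invariant, then $R\Omega=\lambda\Omega$ with $|\lambda|=1$.
\end{lemma}
\begin{proof}
The unit vector $R\Omega$ is fixed by all translations, so its coefficients in the basis $\mathcal{C}$ are constant on translation orbits. Every configuration other than $\Omega$ has an infinite orbit. The coefficients are square summable, so only that of $\Omega$ can be nonzero.
\end{proof}

\subsection{Propagation and collision}\label{qlga}

Let $V_y$, $y\in\N$, be finite-dimensional Hilbert spaces with unit vectors $\hat q_y$. Put $\hat W=\bigotimes_yV_y$ and $\hat q=\bigotimes_y\hat q_y$, and let $\HhC$ be the Hilbert space of finite configurations of $(\hat W,\hat q)$. We call the factor $V_y$ of cell $x$ the \emph{component} $(x,y)$. The \emph{propagation operator} is the unitary that moves the content of component $(x+y,y)$ to component $(x,y)$:
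\begin{equation*}
\sigma:\ \bigotimes_x\bigotimes_y\xi_y(x)\ \longmapsto\ \bigotimes_x\bigotimes_y\xi_y(x+y).
\end{equation*}
Here $\xi_y(x)\in V_y$ equals $\hat q_y$ for all but finitely many $x$. A unitary $F$ on $\hat W$ with $F\hat q=\hat q$, applied in every cell, gives the \emph{collision operator} $\hat F$. A \emph{QLGA} is an evolution of the form $\hat F\sigma$. Likewise, a unitary $S:W\to\hat W$ with $Sq=\hat q$, applied in every cell, gives a unitary $\tilde S:\HC\to\HhC$.

The next lemma is the easy direction of the theorem. As in~\cite{SL}, it is proved by following the components.

\begin{lemma}\label{easy}
Let $R=\lambda\tilde S^{-1}\hat F\sigma\tilde S$, with $S$ and $F$ as above and $|\lambda|=1$. Then $R$ is the global evolution of a QCA with neighborhood $\N$. Under $S$,
\begin{equation}\label{factors}
\mathcal{D}_{x-y,x}\cong\End(V_y)\otimes\bigotimes_{z\in\N,\,z\neq y}\I_{V_z}\qquad(x\in\Z^n,\ y\in\N),
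\end{equation}
and consequently~\eqref{cond} holds.
\end{lemma}
\begin{proof}
Identify $W$ with $\hat W$ through $S$. Then $R=\lambda\hat F\sigma$ is unitary and translation invariant, because $\hat F$ and $\sigma$ are. Since $\hat F^\dag[a]_x\hat F=[F^\dag aF]_x$, we have $R^\dag\A_xR=\sigma^{-1}\A_x\sigma$. This is the algebra of all operators on the components $(x+z,z)$, $z\in\N$. It lies in $\A_{x+\N}$, so for $A\in\A_x$ the number $\tr(R\rho R^\dag A)=\tr(\rho R^\dag AR)$ depends only on $\rho|_{x+\N}$. Thus $R$ is causal.

The algebras of two finite sets of components intersect in the algebra of their common components, as one sees by expanding in bases of the $\End(V_z)$ that contain the identity. The sets $\{(x-y+z,z):z\in\N\}$ and $\{(x,z):z\in\N\}$ have only $(x,y)$ in common. This gives~\eqref{factors}, and products of these algebras span $\End(\hat W)$.
\end{proof}

\subsection{Three families of vectors}\label{families}

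In this subsection $R$ is any translation-invariant unitary with $R\Omega=\Omega$. For $y\in\N$ let
\begin{equation*}
D_y=\{a\in\End(W):R[a]_yR^\dag\in\A_0\},
\end{equation*}
and for $a\in D_y$ define $\phi_y(a)\in\End(W)$ by $R[a]_yR^\dag=[\phi_y(a)]_0$. The set $D_y$ is a linear space containing $\I$, and $\phi_y(\I)=\I$. Translation invariance gives $\mathcal{D}_{x-y,x}=\{[a]_x:a\in D_y\}$ and
\begin{equation}\label{move}
R\,[a]_x=[\phi_y(a)]_{x-y}\,R\qquad(a\in D_y,\ x\in\Z^n).
\end{equation}
The tensor factors will be the following subspaces of $W$, with the inner product they inherit:
\begin{equation*}
V_y=D_y\,q,\qquad \hat q_y=q,\qquad \hat W=\bigotimes_{y\in\N}V_y .
\end{equation*}
By a \emph{tuple} we mean $a=(a_y)_{y\in\N}$ with $a_y\in D_y$. To each tuple we attach three vectors:
\begin{equation*}
u(a)=\Big(\prod_ya_y\Big)q\in W,\qquad
v(a)=\bigotimes_ya_yq\in\hat W,\qquad
w(a)=\Big(\prod_y\phi_y(a_y)\Big)q\in W .
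\end{equation*}
For the tuple $\mathbf{1}$ of identity operators, $u(\mathbf{1})=w(\mathbf{1})=q$ and $v(\mathbf{1})=\hat q$.

\begin{lemma}\label{translemma}
For each cell $x$ let $a(x)$ be a tuple, equal to $\mathbf{1}$ for all but finitely many $x$. Define tuples $a'(x)$ by $a'_y(x)=a_y(x+y)$. Then
\begin{equation}\label{transport}
R\bigotimes_xu(a(x))=\bigotimes_xw(a'(x)).
\end{equation}
\end{lemma}
\begin{proof}
Use~\eqref{move} to move $R$ to the right until it meets $\Omega$, and then replace $x$ by $x+y$:
\begin{equation*}
R\prod_y\prod_x[a_y(x)]_x\,\Omega
=\prod_y\prod_x[\phi_y(a_y(x))]_{x-y}\,\Omega
=\prod_y\prod_x[\phi_y(a'_y(x))]_x\,\Omega .
\end{equation*}
Only finitely many factors differ from the identity. The outer expressions are the two sides of~\eqref{transport}.
\end{proof}

\begin{lemma}\label{gram}
For all tuples $a$ and $b$,
\begin{equation*}
\ip{u(a)}{u(b)}=\ip{v(a)}{v(b)}=\ip{w(a)}{w(b)} .
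\end{equation*}
\end{lemma}
\begin{proof}
Write $\ket{\xi}_x$ for the vector $\xi$ in cell $x$, all cells not shown being quiescent. Apply~\eqref{transport} first with $a_y(y)=a_y$ for $y\in\N$, and then with $a_y(0)=a_y$ for $y\in\N$, all other entries being $\I$ in both cases:
\begin{equation}\label{twocases}
R\bigotimes_{y\in\N}\ket{a_yq}_y=\ket{w(a)}_0,
\qquad\qquad
R\,\ket{u(a)}_0=\bigotimes_{y\in\N}\ket{\phi_y(a_y)q}_{-y}.
\end{equation}
Since $R$ preserves inner products, the first equation gives $\ip{v(a)}{v(b)}=\ip{w(a)}{w(b)}$. For tuples whose entries other than the $y$th are $\I$, this reads $\ip{a_yq}{b_yq}=\ip{\phi_y(a_y)q}{\phi_y(b_y)q}$. The second equation now gives
\begin{equation*}
\ip{u(a)}{u(b)}=\prod_y\ip{\phi_y(a_y)q}{\phi_y(b_y)q}=\prod_y\ip{a_yq}{b_yq}=\ip{v(a)}{v(b)}.\qedhere
\end{equation*}
\end{proof}

\subsection{Quantum cellular automata that are lattice gases}

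\begin{thm}[Shakeel and Love]\label{main}
An operator $R$ on $\HC$ is the global evolution of a QCA with neighborhood $\N$ and satisfies~\eqref{cond} if and only if the following hold.
\begin{enumerate}[label=(\roman*)]
\item\label{m1} There are Hilbert spaces $V_y$, $y\in\N$, and a unitary $S:W\to\bigotimes_{y\in\N}V_y$ under which~\eqref{factors} holds and for which $\hat q=Sq$ is a simple tensor.
\item\label{m2} There are a unitary $F$ on $\bigotimes_{y\in\N}V_y$ and a phase $\lambda$ such that
\begin{equation*}
R=\lambda\,\tilde S^{-1}\hat F\sigma\tilde S .
\end{equation*}
\item\label{m3} This unitary satisfies $F\hat q=\hat q$.
\end{enumerate}
\end{thm}

\begin{remarknonum}
The wording differs from that of~\cite{SL} in three places, with no loss of strength.

First, the phase $\lambda$ is suppressed in~\cite{SL}. Since $\tilde S^{-1}\hat F\sigma\tilde S$ fixes $\Omega$, this amounts to the normalization $R\Omega=\Omega$, under which our $\lambda$ is $1$. The example $R=-\I$, $\N=\{0\}$ shows that either the phase or the normalization is needed.

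Second, the theorem is stated in~\cite{SL} up to a cellwise unitary $U$, introduced to make $\hat q$ a simple tensor. Such a unitary moves $q$ and the $D_y$ together, so it can be absorbed into $S$. We prove that $\hat q$ is a simple tensor for the given $R$, as in the restatement in~\cite{MS}.

Third, in~\cite{SL} the $V_y$ are only vector spaces, $\hat W$ takes its inner product from $W$, and $\sigma$ is taken to be unitary. Our forward direction gives more than this. The proof of the converse, Lemma~\ref{easy}, applies unchanged, since it uses the inner product only through the unitarity of $S$, $F$ and $\sigma$.
\end{remarknonum}

\begin{proof}[Proof of Theorem~\ref{main}]
If \ref{m1}--\ref{m3} hold, apply Lemma~\ref{easy}.

Conversely, let $R$ be unitary and translation invariant, and assume~\eqref{cond}. Dividing $R$ by the phase $\lambda$ of Lemma~\ref{vacuum} does not change the $\mathcal{D}_{z,x}$, so we may assume $R\Omega=\Omega$ and use Section~\ref{families}. By~\eqref{cond}, the vectors $u(a)$ span $\End(W)q=W$. The vectors $v(a)$ span $\hat W$ by the definition of $V_y$. By Lemma~\ref{gram}, linear combinations of the $u(a)$, of the $v(a)$ and of the $w(a)$ with the same coefficients have the same norm. Hence
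\begin{equation}\label{ST}
S\,u(a)=v(a),\qquad T\,v(a)=w(a)
\end{equation}
extend to well-defined linear isometries $S:W\to\hat W$ and $T:\hat W\to W$. Both are unitary, since they go in opposite directions between finite-dimensional spaces. Put $F=ST$. Taking $a=\mathbf{1}$ shows that $Sq$ is the simple tensor $\hat q$, and that $F\hat q=\hat q$, which is~\ref{m3}.

For tuples $a(x)$ as in Lemma~\ref{translemma}, the definitions give
\begin{equation*}
\bigotimes_xu(a(x))
\ \overset{\tilde S}{\longmapsto}\ \bigotimes_xv(a(x))
\ \overset{\sigma}{\longmapsto}\ \bigotimes_xv(a'(x))
\ \overset{\tilde S^{-1}\hat F}{\longmapsto}\ \bigotimes_xw(a'(x)).
\end{equation*}
By~\eqref{transport}, $R$ has the same effect. The vectors on the left span a dense subspace of $\HC$, so $R=\tilde S^{-1}\hat F\sigma\tilde S$, which is~\ref{m2}. Finally, Lemma~\ref{easy} gives~\eqref{factors} and completes~\ref{m1}.
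\end{proof}

The construction did not use causality, and it used~\eqref{cond} only to know that the $u(a)$ span $W$. This gives a test that involves subspaces of $W$ in place of products of algebras.

\begin{cor}\label{count}
For every translation-invariant unitary $R$ on $\HC$ and every neighborhood $\N$,
\begin{equation*}
\prod_{y\in\N}\dim(D_y\,q)\leq\dim W .
\end{equation*}
Equality holds if and only if $R$ satisfies \ref{m1}--\ref{m3} of Theorem~\ref{main}.
\end{cor}
\begin{proof}
Normalize $R$ so that $R\Omega=\Omega$. The left side is $\dim\hat W$, which by Lemma~\ref{gram} is the dimension of the span of the $u(a)$ in $W$. If this span is all of $W$, the proof above gives \ref{m1}--\ref{m3}. Conversely, \ref{m1}--\ref{m3} imply~\eqref{cond}, and then the $u(a)$ span $W$.
\end{proof}

\section{Examples}\label{ex}

Both examples are on $\Z$. We write $X$ and $Z$ for the Pauli matrices.

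\subsection{A QLGA and its components}

The last example of~\cite{SL} has two qubits per cell, with basis $\ket{s,t}$, quiescent vector $\ket{0,0}$ and neighborhood $\{0,1\}$. Its evolution permutes the finite configurations by
\begin{equation*}
(s_x,t_x)\longmapsto(s_{x+1},\ t_x+s_x+s_{x+1})\pmod 2 .
\end{equation*}
Flipping $t_x$ in the input flips only $t_x$ in the output. Flipping both bits of cell $x$ in the input flips just the two bits of cell $x-1$ in the output. Hence $\I\otimes X\in D_0$ and $X\otimes X\in D_1$, and these operators are fixed by $\phi_0$ and $\phi_1$ respectively. So $V_0$ and $V_1$ have dimension at least $2$. As $\dim W=4$, Corollary~\ref{count} shows that the automaton is a QLGA, without our having to determine $D_0$ or $D_1$.

The tuple $a=\big((\I\otimes X)^{s+t},(X\otimes X)^s\big)$ has $u(a)=w(a)=\ket{s,t}$, so~\eqref{ST} gives
\begin{equation*}
S\ket{s,t}=\ket{0,s+t}\otimes\ket{s,s},\qquad F=\I .
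\end{equation*}
The bit $s+t$ stays in place, the bit $s$ moves to the left, and the collision is trivial.

\subsection{A QCA that is not a QLGA}

Let $W=\mathbb{C}^2$ and $q=\ket{0}$, and let $R=R^\dag$ multiply the configuration with bits $c_x$ by $(-1)^{\sum_xc_xc_{x+1}}$. This is one of the phase automata of~\cite{SW}. If $a\in\End(W)$ has diagonal part $d$ and off-diagonal part $e$, then
\begin{equation*}
R[a]_xR^\dag=[d]_x+[Z]_{x-1}[e]_x[Z]_{x+1}.
\end{equation*}
Thus $R$ is a QCA with neighborhood $\{-1,0,1\}$. The right side acts on a single cell only if $e=0$, so every $D_y$ consists of diagonal matrices and $D_yq=\mathbb{C}q$. The product in Corollary~\ref{count} is $1<2$, and $R$ is not a QLGA for any neighborhood.

\section{Conclusions}\label{concl}

The theorem of Shakeel and Love follows from the two events in~\eqref{twocases}. In one, a single active cell spreads over its neighbors, and this splits the cell into components. In the other, the neighbors send one component each into a single cell, and this gives the collision. The proof yields formulas for both maps, shows that the local condition already implies causality, and reduces that condition to the equality in Corollary~\ref{count}. The method depends on an invariant product state. On finite configurations Lemma~\ref{vacuum} always supplies one. For automata given only by their action on observables, as in~\cite{SW}, no such state is part of the data, and we make no claim about that setting.

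\end{document}
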